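\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\qedsymbol}{$\triangle$}

\begin{document}

\parskip0.2cm

\title{Integrable 1-forms of higher order and pull-backs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dufour and Zhitomirskii proved that an integrable 1-form with a non-zero
1-jet is, formally and up to a unit, pulled back from the plane, and Loray
proved the analytic version. They conjectured that a non-zero 2-jet forces
a pull-back from dimension 3, and asked whether dimension $q+1$ suffices
for a non-zero $q$-jet.

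We show that this fails for every $q\geq 2$, and that no other bound can
replace $q+1$. For each $n\geq 4$ we give a polynomial integrable 1-form in
$n$ variables, with 2-jet $y^2dy$, which is not, even formally, a unit
times the pull-back of an integrable 1-form in fewer variables.

The number $q+1$ does bound the rank of the map. We prove that every formal
or analytic integrable 1-form with a non-zero $q$-jet is a unit times the
pull-back of a universal polynomial 1-form by a map of generic rank at most
$q+1$. This bound is optimal.
\end{abstract}

\maketitle

\section{Generalities}

Let $\K$ be ${\mathbb R}$ or $\C$. Unless stated otherwise, functions, forms
and maps are formal or analytic germs at the origin, and maps send the
origin to the origin. A {\bf unit} is a function which does not vanish at
$0$. A 1-form $\omega$ on $\K^n$ is {\bf integrable} if
$\omega\wedge d\omega=0$. Contraction with a volume form identifies these
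forms with the Nambu tensors of order $n-1$, and a change of volume form
multiplies $\omega$ by a unit (see \cite{DZ}).

Our starting point is the following result. The case $d\omega(0)\neq0$ is
Kupka's theorem (\cite{K}). The general case is due to Dufour and
Zhitomirskii (\cite{DZ}) in the formal category and to Loray (\cite{L}) in
the analytic one.

\begin{theorem}\label{known}
If $\omega$ is integrable and has a non-zero 1-jet, then
$\omega=u\,\phi^*\eta$, where $u$ is a unit, $\phi$ is a map to $\K^2$ and
$\eta$ is a 1-form on $\K^2$.
\end{theorem}

The paper \cite{DZ} ends with the statement below, proposed as a conjecture
for $q=2$ and as a question for larger $q$.

\noindent $(C_q)$ {\sl If $\omega$ is integrable and has a non-zero $q$-jet,
then $\omega=u\,\phi^*\eta$, where $u$ is a unit, $\phi$ is a map to
$\K^{q+1}$ and $\eta$ is an integrable 1-form on $\K^{q+1}$.}

Homogeneous quadratic forms satisfy $(C_2)$, by the classification in
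\cite{DZ}. The other structure theorems that we know of for forms with zero
1-jet need a hypothesis on the singular set, as in Malgrange's theorem
(\cite{Mal}), or on the lowest homogeneous part of $\omega$, as in the works
of Camacho and Lins Neto (\cite{CL}) and of Cerveau, Lins Neto and
Ravara-Vago (\cite{CLR}). The exception is Loray's preparation theorem
(\cite{L}), which makes $\omega$ polynomial in one variable but does not
bound the number of the other variables.

\begin{definition}
The {\bf rank} of a family of power series is the dimension of the space
spanned by their differentials over the field of fractions of the power
series ring. The rank of a map is the rank of the family of its components.
\end{definition}

For an analytic map this is the rank at a generic point. The rank of
$\Phi\circ\iota$ is at most that of $\Phi$.

In section 2 we attach to $\omega$ a sequence of functions, its moments,
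and we bound their rank. In section 3 we deduce that a form with a non-zero
$q$-jet is, up to a unit, a pull-back by a map of rank at most $q+1$
(theorem \ref{rank}). In section 4 we use the same bound to disprove
$(C_q)$ for all $q\geq2$, with any dimension in place of $q+1$ (theorem
\ref{counter}). Thus $(C_q)$, $q\geq1$, is true only for $q=1$.

\section{The moments of an integrable 1-form}

We use coordinates $x=(x_1,\dots,x_m)$ and $y$. We say that an integrable
1-form
$$\omega=g\,dy+\sum_{i=1}^m g_i\,dx_i$$
has {\bf contact} $k$ if $g(0,y)$ has finite order $k$. In this case $g$ is
invertible in the ring $\K((y))[[x]]$ of power series in $x$ whose
coefficients are Laurent series in $y$. We write $[\ \ ]_+$ for the part of
a Laurent series with non-negative exponents.

For independent variables $c_1,\dots,c_k,A_1,\dots,A_k,w$, set
$Q=w^k+c_1w^{k-1}+\dots+c_k$ and
$$\eta_k=Q\,dw+\left[\,Q\;
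\frac{\sum_{j=1}^k w^{-j}\,dA_j}{1-\sum_{j=1}^k jA_jw^{-j-1}}\,\right]_+ ,$$
where the quotient is expanded in powers of $1/w$. This is a polynomial
1-form on $\K^{2k+1}$, in general not integrable. For example $\eta_0=dw$ and
$$\eta_1=(w+c_1)dw+dA_1,\qquad
\eta_2=(w^2+c_1w+c_2)dw+(w+c_1)dA_1+dA_2 .$$

The next lemma is a normalized version of Loray's preparation theorem
(\cite{L}, theorem 1), and its proof is his gluing construction written in
terms of series. We include it because we need the formal case and the
uniqueness.

\begin{lemma}\label{prep}
Let $\omega$ be an integrable 1-form with contact $k$.

\noindent {\rm 1)} There is a unique $F\in\K((y))[[x]]$ such that $F(0,y)=y$
and $\omega\wedge dF=0$.

\noindent {\rm 2)} There is a unique $w\in\K[[x,y]]$ with $w(0,y)=y$ such
that, in the coordinates $(x,w)$,
\begin{equation}\label{F}
F=w+\sum_{j\geq1}A_j(x)\,w^{-j}.
\end{equation}

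\noindent {\rm 3)} In these coordinates write the coefficient of $dw$ in
$\omega$ as $uQ$, where $u$ is a unit and
$Q=w^k+c_1(x)w^{k-1}+\dots+c_k(x)$ is a Weierstrass polynomial. Then each
$Q\,(\partial F/\partial x_i)/F_w$ is a polynomial in $w$ of degree less
than $k$, and
$$\omega=u\,\Phi^*\eta_k,\qquad \Phi=(c_1,\dots,c_k,A_1,\dots,A_k,w).$$

\noindent {\rm 4)} If $\omega$ is analytic, so are $w$, $u$, the $c_i$ and the
$A_j$.
\end{lemma}

\begin{proof}
1) By integrability the derivations
$D_i=\partial/\partial x_i-(g_i/g)\,\partial/\partial y$ commute. Hence they
all annihilate $F=\sum_{\nu\in{\mathbb N}^m}(-x)^\nu D^\nu(y)/\nu!$. For the
difference of two solutions, the part of lowest degree in $x$ is annihilated
by all the $\partial/\partial x_i$, which gives the uniqueness.

2) Write $F=y+G$ with $G(0,y)=0$, and look for the inverse change of
coordinates in the form $y=w+h(x,w)$ with $h(0,w)=0$. The substitution
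$$G(x,w+h)=\sum_{j\geq0}\frac{h^j}{j!}\,\frac{\partial^jG}{\partial y^j}(x,w)$$
is well defined in $\K((w))[[x]]$, and (\ref{F}) is equivalent to
\begin{equation}\label{fix}
h=-[G(x,w+h)]_+ .
\end{equation}
The terms of degree $d$ in $x$ on the right involve only the terms of $h$ of
degree less than $d$. So there is exactly one solution.

3) From $\omega\wedge dF=0$ we get $\omega=uQ\,dF/F_w$. Therefore
$Q\,(\partial F/\partial x_i)/F_w$ is a power series. By (\ref{F}) it contains
no power $w^j$ with $j\geq k$, so it is a polynomial of degree less than $k$.
It is equal to its part $[\ \ ]_+$, to which the $A_j$ with $j>k$ do not
contribute. This gives $\omega=u\,\Phi^*\eta_k$.

4) We may complexify. Take $\epsilon$ so small that $\omega$ is defined near
the disc $x=0$, $|y|\leq2\epsilon$ and that $g(0,y)\neq0$ for
$0<|y|\leq2\epsilon$. By the Frobenius theorem $F$ is holomorphic near the
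annulus $x=0$, $\epsilon/2\leq|y|\leq3\epsilon/2$. Let $E$ be the Banach
algebra of the series $\sum_{j\in{\mathbb Z}}h_jw^j$ with
$\sum|h_j|\epsilon^j<\infty$, and let $E_+=[E]_+$. By Cauchy's inequalities
$(x,h)\mapsto G(x,w+h)$ is a holomorphic map from a neighborhood of $0$ in
$\C^m\times E_+$ to $E$. It vanishes for $x=0$, so the implicit function
theorem gives a solution of (\ref{fix}) which is holomorphic in $x$. Its
Taylor series is the formal solution. Thus $w$ and the $A_j$ converge, and so
do $u$ and $Q$ by the Weierstrass theorem.
\end{proof}

\begin{definition}
The functions $A_1,A_2,\dots$ are the {\bf moments} of $\omega$.
\end{definition}

\begin{remark}\label{restr}
By uniqueness, $F$, $w$ and the moments do not change if $\omega$ is divided
by a common factor of its coefficients, and $Q$ does not change if this
factor is a unit. For the same reason $F$, $w$, $Q$ and the moments commute
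with restriction to a subspace on which some of the $x_i$ are zero.
\end{remark}

The name comes from the Benney moment equations. In their reductions, studied
by Gibbons and Tsarev (\cite{GT}), a series (\ref{F}) with $k$ critical points
depends on $k$ parameters. A similar count, for the tangencies of a foliation
with rational curves, is used in \cite{LPT}. We need the following version,
which has no genericity hypothesis.

\begin{theorem}\label{mom}
Let $K$ be an algebraic closure of the field of fractions of $\K[[x]]$. The
rank of the family $(c_1,\dots,c_k,A_1,A_2,\dots)$ is at most the number of
distinct roots of $Q$ in $K$. In particular it is at most $k$.
\end{theorem}

\begin{proof}
The derivations $\partial/\partial x_i$ extend to $K$. Let ${\mathcal D}$ be
the Lie algebra of their $K$-linear combinations. It acts on $K((1/w))$
through the coefficients. For $\xi\in{\mathcal D}$ set $R_\xi=\xi F/F_w$. By
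lemma \ref{prep} this is a rational function of $w$ which vanishes at
infinity and has a denominator dividing $Q$. Computing $[\xi,\xi']F$ we obtain
\begin{equation}\label{flat}
R_{[\xi,\xi']}=\xi R_{\xi'}-\xi'R_\xi+
\Big(R_{\xi'}\frac{\partial R_\xi}{\partial w}
-R_\xi\frac{\partial R_{\xi'}}{\partial w}\Big).
\end{equation}

For a root $\pi$ of $Q$ let $e_\pi\geq0$ be the largest order of a pole at
$\pi$ among the $R_\xi$. We define a $K$-linear form $\ell_\pi$ on
${\mathcal D}$. If $e_\pi\geq1$, then $\ell_\pi(\xi)$ is the coefficient of
$(w-\pi)^{-e_\pi}$ in $R_\xi$. If $e_\pi=0$, then $\ell_\pi(\xi)=\xi\pi$.
Suppose that $\ell_\pi(\xi)=0$ for every root $\pi$. It suffices to show that
$\xi$ annihilates all the $c_i$ and $A_j$.

Let $\pi$ be a root with $e=e_\pi\geq1$, and choose $\xi'$ such that
$R_{\xi'}$ has a pole of order $e$ at $\pi$. Assume that $R_\xi$ has a pole at
$\pi$. Its order $e'$ satisfies $1\leq e'<e$, so the expression in
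parentheses in (\ref{flat}) has a pole of order exactly $e+e'+1$. This is
impossible, since the other terms have poles of order at most $e+1$.

Thus $R_\xi$ has no pole at all. So $R_\xi=0$, that is, $\xi A_j=0$ for all
$j$. For $\pi$ and $\xi'$ as above, (\ref{flat}) now says that $\xi R_{\xi'}$
has a pole of order at most $e$ at $\pi$, which forces $\xi\pi=0$. Hence $\xi$
annihilates every root of $Q$, and therefore every $c_i$.
\end{proof}

The case of a single root confirms an expectation stated at the end of
section 3 of \cite{DZ}, where the formal cases $k=1,2$ are proved. It is close
to the results of \cite{CLLPT} on finite Godbillon--Vey sequences.

\begin{corollary}
For every $k$, a formal or analytic integrable 1-form
$y^kdy+\sum g_i\,dx_i$ on $\C^n$ is a unit times the pull-back of a 1-form on
$\C^2$.
\end{corollary}

\begin{proof}
Here $Q=(w-w(x,0))^k$, so the family of the $c_i$ and $A_j$ has rank at most 1.
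By the factorization theorem of Mattei and Moussu (\cite{MM}), the members of
a formal (resp. analytic) family of rank at most 1 are formal (resp. analytic)
functions of one series $f(x)$. Then $\Phi$ factors through the map $(f,w)$.
\end{proof}

\section{Integrable 1-forms with a non-zero $q$-jet}

In this section we treat jets of any order, with no condition on the lowest
homogeneous part.

\begin{theorem}\label{rank}
Let $\omega$ be a formal (resp. analytic) integrable 1-form on $\K^n$ with a
non-zero $q$-jet. Then
$$\omega=u\,\Phi^*\eta_k$$
for some $k\leq q+1$, where $u$ is a formal (resp. analytic) unit and $\Phi$ is
a formal (resp. analytic) map of rank at most $q+1$.
\end{theorem}

\begin{proof}
Lowering $q$ if necessary, write $\omega=\omega^{(q)}+\omega^{(q+1)}+\cdots$,
where $\omega^{(j)}$ has homogeneous coefficients of degree $j$ and
$\omega^{(q)}\neq0$. We distinguish two cases.

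Suppose first that $\langle\omega^{(q)}(e),e\rangle\neq0$ for some vector $e$.
If the $y$-axis is the line spanned by $e$, then $\omega$ has contact $q$.
Lemma \ref{prep} and theorem \ref{mom} give the result.

Suppose now that $\langle\omega^{(q)}(e),e\rangle=0$ for all $e$ (the dicritical
case). The contact is then always larger than $q$, and we have to eliminate one
variable. Fix $e$ with $\omega^{(q)}(e)\neq0$. Differentiating our hypothesis
in a direction $e'$ gives
$$\langle D\omega^{(q)}(e)e',e\rangle=-\langle\omega^{(q)}(e),e'\rangle .$$
So the restriction of $\omega$ to the curve $y\mapsto ye+y^2e'$ is
$$\big(\langle\omega^{(q+1)}(e),e\rangle+\langle\omega^{(q)}(e),e'\rangle\big)
\,y^{q+1}dy+\cdots .$$
Choose $e'$ such that this coefficient is non-zero, and take the curve as the
$y$-axis. Then $g(0,y)$ has order $q+1$. Since $\omega^{(q)}(e)\neq0$, one of
the $g_i(0,y)$, say $g_1(0,y)$, has order $q$.

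We add a variable $s$ and consider the map
$$\pi(x,s,y)=(x_1+sy,x_2,\dots,x_m,y).$$
The form $\pi^*\omega$ has contact $k=q+1$, with $(x,s)$ in the role of $x$.
Let $F$, $w$, $A_j$, $u$, $\Phi$ be given by lemma \ref{prep} for
$\pi^*\omega$. We compute $\partial F/\partial s$ at $x=s=0$ in the coordinates
$(x,s,y)$, first from $\pi^*\omega\wedge dF=0$ and then from (\ref{F}). This
gives
$$\frac{y\,g_1(0,y)}{g(0,y)}=\frac{\partial w}{\partial s}(0,0,y)+
\sum_{j\geq1}\frac{\partial A_j}{\partial s}(0)\,y^{-j}.$$
The left-hand side is a power series with a non-zero constant term. Hence
$\partial w/\partial s$ does not vanish at the origin, and $(\pi,w)$ is a system
of coordinates. So there is a map $\iota$ with $\pi\circ\iota={\rm id}$ and
$w\circ\iota=0$, and
$$\omega=\iota^*\pi^*\omega=(u\circ\iota)\,(\Phi\circ\iota)^*\eta_{q+1}.$$
The last component of $\Phi\circ\iota$ is zero. The other components form a
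family of rank at most $q+1$ by theorem \ref{mom}.
\end{proof}

\begin{remark}
In the complex analytic case with $n>q+1$, a whole neighborhood of the singular
point is thus partitioned into closed analytic sets of dimension at least
$n-q-1$, the fibres of $\Phi$, on which $\omega$ restricts to zero. We do not
claim that the image of $\Phi$ lies in an analytic set of dimension $q+1$.
\end{remark}

The bound cannot be lowered, even if $\eta_k$ is replaced by an arbitrary form.

\begin{theorem}
Let $q\geq1$, let $\lambda_0,\dots,\lambda_q$ be real numbers which are linearly
independent over ${\mathbb Q}$, and let
$\omega=x_0\cdots x_q\sum\lambda_i\,dx_i/x_i$. If $\omega=u\,\Phi^*\eta$ for a
unit $u$, a map $\Phi$ and any 1-form $\eta$, then $\Phi$ has rank $q+1$.
\end{theorem}

\begin{proof}
Otherwise there are series $f_1,\dots,f_q$ whose differentials are independent
and have $\omega$ in their span, over the field of fractions. Take a non-zero
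vector field $X=\sum b_ix_i\,\partial/\partial x_i$, where the $b_i$ are power
series, which annihilates the $f_j$. Then $\sum\lambda_ib_i=0$.

Order the monomials by degree and then lexicographically. Let
$b^0\in\K^{q+1}\setminus\{0\}$ be the coefficient of the smallest monomial in
$(b_0,\dots,b_q)$. Since $\sum\lambda_ib^0_i=0$, the vector $b^0$ is not
proportional to a rational vector. So the lattice
$L=\{\nu\in{\mathbb Z}^{q+1}:\sum b_i^0\nu_i=0\}$ has rank at most $q-1$. The
smallest monomial of a non-zero series annihilated by $X$ has its exponent in
$L$.

Let $e$ be the order of a non-zero maximal minor of the Jacobian matrix of
$f=(f_1,\dots,f_q)$. For a polynomial $P$, Cramer's rule gives
$\ord P(f)\leq\ord(\partial_jP)(f)+e+1$ for every $j$. By induction
$\ord P(f)\leq(e+1)\deg P$ when $P\neq0$. The series $P(f)$ with $\deg P\leq d$
therefore form a space of dimension $\binom{d+q}{q}$, and they have that many
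distinct smallest monomials, all of degree at most $(e+1)d$. But $L$ contains
only $O(d^{q-1})$ such exponents, a contradiction.
\end{proof}

\section{Integrable 1-forms with quadratic part $y^2dy$}

In this section we show that no bound on the dimension of a smooth target
carrying an integrable form is possible. Fix $p\geq2$. On $\K^n$, $n=p+2$, we
use coordinates $x=(x_0,\dots,x_p)$ and $y$. The monomials
$$\alpha=\prod_{l=0}^p x_l^{\,p-l},\qquad \beta=\prod_{l=0}^p x_l^{\,l},\qquad
\gamma=\prod_{l=0}^p x_l$$
satisfy $\alpha\beta=\gamma^p$. Set
$$a_1=\alpha^2,\qquad b_1=\beta^2\gamma,\qquad a_2=\beta,\qquad
b_2=\alpha\gamma^{p+1},$$
so that $a_1b_1=a_2b_2=\delta$, where $\delta=\gamma^{2p+1}$. For $j=1,2$ set
$$z_j=y-a_j-b_j,\qquad
\theta_j=(a_j-b_j)\,dy-y\,d(a_j-b_j)+2(b_j\,da_j-a_j\,db_j).$$
Finally let $\rho=(2p+1)/(2p+3)$, $\rho_1=\rho$, $\rho_2=2\rho$, and
\begin{equation}\label{omega}
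\omega=z_1z_2\,dy+\rho_1z_2\,\theta_1+\rho_2z_1\,\theta_2 .
\end{equation}
This is a polynomial form with rational coefficients. The $a_j$ and $b_j$ have
degree at least 3, so its 2-jet is $y^2dy$ and it has contact 2.

\begin{theorem}\label{counter}
The form {\rm (\ref{omega})} is integrable and its coefficients have no common
factor. Suppose that $\omega=u\,\phi^*\eta$, where $u$ is a unit, $\phi$ is a map
from $\K^n$ to $\K^N$ and $\eta$ is an integrable 1-form on $\K^N$, all three
being formal, analytic or $C^\infty$. Then $d\phi(0)$ is injective. In particular
$N\geq n$.
\end{theorem}

Since $n\geq4$ is arbitrary, $(C_q)$ is false for every $q\geq2$, and it remains
false if $q+1$ is replaced by any function of $q$.

The proof takes four lemmas. The idea is that the moments of $\omega$ already
have the largest rank allowed by theorem \ref{mom}. So the algebraic relations
between them, and with these the equation $\alpha\beta=\gamma^p$, persist in
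every integrable extension of $\omega$ to more variables. By taking Taylor series
and complexifying, we may and do work with formal series over $\C$.

Let $\zeta=y-\delta/y-\cdots\in\C((y))[[x]]$ be the root of
$\zeta^2-y\zeta+\delta=0$ which is equal to $y$ for $x=0$. Let
$\zeta'=y-\zeta=\delta/\zeta$ be the other root, and let $r=\zeta-\zeta'$, so
that $r^2=y^2-4\delta$.

\begin{lemma}\label{int}
The form $\omega$ is integrable, and the series $F$ and $w$ of lemma \ref{prep}
are
\begin{equation}\label{Fex}
F=\zeta\,\Big(\frac{\zeta-a_1}{\zeta-b_1}\Big)^{\rho_1}
\Big(\frac{\zeta-a_2}{\zeta-b_2}\Big)^{\rho_2},\qquad
w=y-\tau,\quad\mbox{where } \tau=\sum_j\rho_j(a_j-b_j).
\end{equation}
\end{lemma}

\begin{proof}
The powers are defined by the binomial series. Set
$\sigma_j=da_j/a_j-db_j/b_j$, and omit the index $j$ for a moment. From
$y=\zeta+\delta/\zeta$ and $(\zeta-a)(\zeta-b)=\zeta z$ we get
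$$r\,\frac{d\zeta}{\zeta}=dy-\zeta'\,\frac{d\delta}{\delta},\qquad
z\,d\log\frac{\zeta-a}{\zeta-b}=(a-b)\frac{d\zeta}{\zeta}-d(a-b)+\zeta'\sigma .$$
Multiply the second equality by $r=y-2\zeta'$ and use the first one. Since
$2\,d(a-b)-(a-b)\,d\delta/\delta=(a+b)\sigma$ and $a+b+r=2\zeta-z$, we obtain
$$rz\,d\log\frac{\zeta-a}{\zeta-b}=(a-b)\,dy-y\,d(a-b)+\zeta'(a+b+r)\sigma
=\theta-z\zeta'\sigma .$$
Therefore
\begin{equation}\label{dF}
r\,\frac{dF}{F}=\frac{\omega}{z_1z_2}
-\zeta'\Big(\frac{d\delta}{\delta}+\rho\,(\sigma_1+2\sigma_2)\Big).
\end{equation}
So far we have used only the relations $a_jb_j=\delta$. Now
$a_1a_2^2=\gamma^{2p}$ and $b_1b_2^2=\gamma^{4p+3}$, so
$\sigma_1+2\sigma_2=-(2p+3)\,d\gamma/\gamma$ and the last term of (\ref{dF})
vanishes. Thus $\omega=rz_1z_2\,dF/F$ is integrable. Finally $F(0,y)=y$, and
$F-(y-\tau)$ contains only negative powers of $y$, hence only negative powers of
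$y-\tau$.
\end{proof}

Let $B$ be the $\C$-algebra generated by the moments of $\omega$ and by the
coefficients $c_1$, $c_2$ of
$$Q=z_1z_2+\rho_1(a_1-b_1)z_2+\rho_2(a_2-b_2)z_1=w^2+c_1w+c_2 .$$
By (\ref{Fex}) it is contained in the subalgebra $S=\C[a_1,b_1,a_2,b_2]$ of
$\C[x]$.

\begin{lemma}\label{normal}
The moments of $\omega$ form a family of rank 2. The monomials $\alpha$, $\beta$,
$\gamma$ are integral over $B$ and belong to its field of fractions.
\end{lemma}

\begin{proof}
Let $V\subset\C^4$ be the cone $a_1b_1=a_2b_2$. For each point of $V$, formula
(\ref{Fex}) with $\delta=a_1b_1$ defines a function $F$ of $y$, holomorphic for
large $|y|$. In this way $A_j$ becomes a homogeneous polynomial function of
degree $j+1$ on $V$.

We first show that the origin is the only common zero of the $A_j$ on $V$. At
such a zero $F=y-\tau$. Suppose that $\delta\neq0$, and consider $dF/F$ as a
rational form in the variable $\zeta$. Its residue at $\zeta=0$ is $1$ by
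(\ref{Fex}), and it is $-1$ because $F=\zeta+\delta/\zeta-\tau$. So $\delta=0$.
Then $\zeta=y$, and for each $j$ at most one of $a_j$, $b_j$ is non-zero. If one
of the four coordinates is non-zero, the residue of $dF/F$ at this value of $y$
is $\pm\rho$, $\pm2\rho$ or $\pm3\rho$. None of these numbers is an integer,
because $2/3<\rho<1$. This contradicts $F=y-\tau$.

By the Nullstellensatz and the graded Nakayama lemma, $\C[V]$ is a finite module
over the algebra generated by finitely many $A_j$. The same is true of its
quotient $S$. In particular $B$ is finitely generated and $S$ is integral over
$B$. Since $\gamma=a_1b_1/(a_1a_2^2)$ and $\alpha=\gamma^p/\beta$, the field of
fractions of $S$ is $\C(\beta,\gamma)$. It has transcendence degree 2, so the
moments have rank 2.

Next we show that the values of the $A_j$ separate the points of $V$ at which
$0,a_1,b_1,a_2,b_2$ are pairwise distinct. These values determine $F$ as a
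function of $w$. By (\ref{dF}) we have $F_w/F=Q/(rz_1z_2)$. So the zeros and
poles of odd order of the rational function $(F_w/F)^2$ are the two roots of
$r^2=(w+\tau)^2-4\delta$. This determines $\tau$ and $\delta$, hence the variable
$\zeta$. Then $a_j$ and $b_j$ are the points of the $\zeta$-line at which $dF/F$
has residues $\rho_j$ and $-\rho_j$. These four residues are distinct and
different from $\pm1$, so the point of $V$ is determined.

The four monomials $a_j$, $b_j$ are distinct, so the above points form a dense
open subset of the irreducible surface ${\rm Spec}\,S\subset V$. The dominant
morphism ${\rm Spec}\,S\to{\rm Spec}\,B$ is thus generically injective, hence
birational. Therefore $\alpha$, $\beta$, $\gamma$ belong to the field of
fractions of $B$. They are integral over $B$ because $\alpha^2$, $\beta$ and
$\gamma^{2p+1}$ lie in $S$.
\end{proof}

In the language of Suwa (\cite{Su}), the next lemma says that every unfolding of
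$\omega$ with a smooth base is trivial.

\begin{lemma}\label{rigid}
Let $t=(t_1,\dots,t_N)$, and let $\tilde\omega$ be an integrable 1-form in the
variables $(x,t,y)$ whose restriction to $t=0$ is a unit times $\omega$. Then
there is a system of coordinates $(\tilde x,t,\tilde y)$ such that $\tilde\omega$
is a unit times the pull-back of $\omega$ by $(\tilde x,\tilde y)$.
\end{lemma}

\begin{proof}
The form $\tilde\omega$ has contact 2. Lemma \ref{prep} gives a coordinate
$\tilde w$ and functions $\tilde c_i,\tilde A_j\in\C[[x,t]]$. By remark
\ref{restr} they restrict to $w$, $c_i$, $A_j$ for $t=0$.

Let $P$ be a polynomial such that $P(c,A)=0$. We claim that
$h=P(\tilde c,\tilde A)$ is zero. If not, let $h_e$ be its homogeneous part of
lowest degree in $t$. Its degree $e$ is at least 1. By lemma \ref{normal} there
are $i$, $j$ with $dA_i\wedge dA_j\neq0$, and by theorem \ref{mom}
$$dh\wedge d\tilde A_i\wedge d\tilde A_j=0 .$$
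Keep the terms which contain exactly one of the $dt_\nu$ and whose coefficients
have degree $e-1$ in $t$. We get $d_th_e\wedge dA_i\wedge dA_j=0$, where $d_t$ is
the differential with respect to $t$. Hence $h_e=0$, a contradiction.

So there is a homomorphism $\psi:B\to\C[[x,t]]$ with $\psi(c_i)=\tilde c_i$ and
$\psi(A_j)=\tilde A_j$. It satisfies $\psi(f)|_{t=0}=f$. Thus it is injective and
extends to the fields of fractions. Since $\C[[x,t]]$ is integrally closed, lemma
\ref{normal} shows that $\tilde\alpha=\psi(\alpha)$, $\tilde\beta=\psi(\beta)$ and
$\tilde\gamma=\psi(\gamma)$ are power series. Clearing denominators, we see that
they restrict to $\alpha$, $\beta$, $\gamma$ for $t=0$. They satisfy
$$\tilde\alpha\tilde\beta=\tilde\gamma^p .$$

We now factor $\tilde\gamma$ into irreducible series. Since $\gamma$ has no
multiple factor, these are pairwise non-associated, and each of them restricts
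for $t=0$ to a unit times $\prod_{l\in I}x_l$, where the sets $I$ are non-empty
and form a partition of $\{0,\dots,p\}$. Every irreducible factor of
$\tilde\beta$ is among them. If the factor corresponding to $I$ has exponent $e$
in $\tilde\beta$, then each $x_l$ with $l\in I$ has exponent $e$ in $\beta$. But
the exponent of $x_l$ in $\beta$ is $l$. So each $I$ has only one element, and we
can write
$$\tilde\gamma=\prod_l\tilde x_l,\qquad
\tilde\beta=\varepsilon\prod_l\tilde x_l^{\,l},$$
where $\varepsilon$ is a unit and $\tilde x_l|_{t=0}$ is a unit times $x_l$.
Replacing $\tilde x_0$ and $\tilde x_1$ by $\tilde x_0/\varepsilon$ and
$\varepsilon\tilde x_1$, we may suppose that $\varepsilon=1$.

Then $\psi(f)=f(\tilde x)$ for $f=\beta$ and $f=\gamma$, hence for every
$f\in B\subset\C(\beta,\gamma)$. In particular $\tilde c_i=c_i(\tilde x)$ and
$\tilde A_j=A_j(\tilde x)$. Set $\tilde y=\tilde w+\tau(\tilde x)$. Then
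$(\tilde x,t,\tilde y)$ is a system of coordinates, and the conclusion follows
from part 3) of lemma \ref{prep}, applied to $\omega$ and to $\tilde\omega$.
\end{proof}

We denote by $J(\omega)$ the ideal generated by the coefficients of a 1-form
$\omega$. It does not depend on the coordinates, and it does not change when the
form is multiplied by a unit.

\begin{lemma}\label{field}
The coefficients of $\omega$ have no common factor. Every vector field $X$ with
$i_X\omega=0$ vanishes at the origin.
\end{lemma}

\begin{proof}
Dividing $\omega$ by a common factor which is not a unit would give a form with
the same moments and with contact at most 1. This contradicts theorem \ref{mom}
and lemma \ref{normal}. So $J(\omega)$ has height at least 2.

If $l<p$, then $x_l$ divides $a_1$ and $b_1$, so $z_1$ and the coefficients of
$\theta_1$ lie in the ideal $(x_l,y)$. If $l=p$, the same holds for $z_2$ and
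$\theta_2$. By (\ref{omega}) each ideal $(x_l,y)$ contains $J(\omega)$. Having
height 2, it is a minimal prime of $J(\omega)$.

If $i_X\omega=0$, integrability gives $\omega\wedge L_X\omega=0$. As there is no
common factor, $L_X\omega$ is a multiple of $\omega$. It follows that the
derivation $X$ preserves $J(\omega)$. In a Noetherian ring containing
${\mathbb Q}$, a derivation which preserves an ideal preserves its minimal primes
(\cite{Se}). So $Xx_l$ and $Xy$ lie in $(x_l,y)$ for every $l$, and $X(0)=0$.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{counter}]
Suppose that $\omega=u\,\phi^*\eta$, where $\eta=\sum_{i=1}^Nh_i(s)\,ds_i$ is
integrable. Set
$$\tilde\phi(x,t,y)=\phi(x,y)+t,\qquad \tilde\omega=\tilde\phi^*\eta .$$
Lemma \ref{rigid} applies to $\tilde\omega$. In the coordinates
$(\tilde x,t,\tilde y)$ this form has no term in $dt$, so the restriction of the
ideal $J(\tilde\omega)$ to $t=0$ is $J(\omega)$. In the coordinates $(x,t,y)$ the
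coefficient of $dt_i$ is $h_i\circ\tilde\phi$. Therefore
$h_i\circ\phi\in J(\omega)$ for every $i$.

Let $e$ be a vector in the kernel of $d\phi(0)$, seen as a constant vector field.
In the formula
$$i_e\omega=u\sum_i(h_i\circ\phi)\,d\phi_i(e)$$
the functions $d\phi_i(e)$ vanish at the origin. Hence $i_e\omega=i_Y\omega$ for
a vector field $Y$ with $Y(0)=0$. Lemma \ref{field}, applied to $e-Y$, gives
$e=0$.
\end{proof}

\begin{remark}
The form (\ref{omega}) is a pull-back by the map $(\alpha,\beta,\gamma,y)$, which
has rank 3, in agreement with theorem \ref{rank}. So it does come from dimension
3, but from the singular threefold $\alpha\beta=\gamma^p$ in $\K^4$.
\end{remark}

\begin{remark}
For a counterexample whose lowest part has degree exactly $q>2$, take
$s^{q-2}\omega$, where $s$ is a new variable. Suppose that it equals
$u\,\phi^*\eta$ with $\eta$ integrable in $N$ variables. Treat $s$ as a constant
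and expand $\eta$ at the point $\phi(0,0,s)$. Then $\omega$ becomes a unit times
the pull-back of an integrable form in $N$ variables over the field $\C((s))$.
This field embeds in $\C$ and $\omega$ has rational coefficients, so $N\geq n$.
\end{remark}

\noindent{\bf Question.}
Theorem \ref{counter} uses the fact that $u$ is a unit, as it is in $(C_q)$.
Indeed, exchanging $\zeta$ and $\zeta'$ turns $F^{2p+3}$ into its inverse, so
$F^{2p+3}+F^{-(2p+3)}$ is a rational first integral of (\ref{omega}), and a
multiple of this form by a vanishing function is a pull-back from the plane. We
leave open the weaker version of $(C_q)$ in which such multipliers are allowed:
if $\omega$ is integrable and has a non-zero $q$-jet, is there an integrable
1-form $\eta$ on $\K^{q+1}$ and a map $\phi$ such that $\phi^*\eta\neq0$ and
$\omega\wedge\phi^*\eta=0$?

\end{document}
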